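\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp criteria for the reversal and the acceleration of buffered calcium waves at arbitrary binding rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which buffers can reverse or accelerate a calcium front in the buffered bistable system, without the rapid buffer approximation. For any number of buffers, an advancing front keeps advancing at all concentrations if and only if every mobile buffer has a dissociation constant at least equal to an explicit number $K_c$. This criterion does not involve the binding rates. When only one buffer is mobile, the speed changes sign at most once as its diffusivity increases, and it does so exactly when the binding rate exceeds a threshold computed from a concave envelope. Finally, if no buffer diffuses more than $d\geq2$ times as fast as calcium, the speed is less than $d/(2\sqrt{d-1})$ times the unbuffered speed, and this constant is optimal. In particular, buffers that diffuse at most twice as fast as calcium always slow the wave down. The proofs combine a one-parameter family of integral identities with a comparison of phase curves.
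\end{abstract}

\section{Introduction}
We consider the buffered bistable system
\begin{equation}\label{model}
\left\{\begin{array}{ll}
u_t=u_{xx}+f(u)-\sum_{i=1}^nB_iR_i(u,b_i)&\text{in }(0,\infty)\times\R,\\[1mm]
(b_i)_t=d_i(b_i)_{xx}+R_i(u,b_i),\quad 1\le i\le n,&\text{in }(0,\infty)\times\R,
\end{array}\right.
\end{equation}
where $n\geq1$ and
\[
R_i(u,b)=k_i\,[\,u(1-b)-K_ib\,].
\]
Here $u$ is the concentration of free calcium and $b_i$ is the fraction of the $i$-th buffer that is bound to calcium. This buffer has total concentration $B_i>0$, binding rate $k_i>0$, dissociation constant $K_i>0$ and diffusivity $d_i\geq0$, measured relative to that of calcium. It is called \emph{mobile} if $d_i>0$ and \emph{immobile} otherwise. The function $f\in C^2([0,1])$ describes the release and uptake of calcium. We assume that, for some $a\in(0,1)$,
\[
f(0)=f(a)=f(1)=0,\quad f<0\text{ on }(0,a),\quad f>0\text{ on }(a,1),\quad f'(0),\,f'(1)<0<f'(a).
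\]
The usual example is $f(u)=u(u-a)(1-u)$.

Most of the calcium in a cell is bound to buffers, and the dyes used to observe calcium waves are themselves buffers. The system \eqref{model} is the basic model for the effect of these molecules on the upstroke of a wave \cite{KS,SDD,TS07}. It has two stable constant states, the resting state $u=0$ and the excited state $u=1$.

By a \emph{front} with speed $c$ we mean a $C^2$ solution $u=U(\xi)$, $b_i=V_i(\xi)$, $\xi=x+ct$, so that
\begin{equation}\label{tw}
\begin{array}{l}
U''-cU'+f(U)-\sum_{i=1}^nB_iR_i(U,V_i)=0,\\[1mm]
d_iV_i''-cV_i'+R_i(U,V_i)=0,
\end{array}
\end{equation}
which satisfies
\begin{equation}\label{bc}
(U,V_i)(-\infty)=(0,0),\qquad (U,V_i)(+\infty)=\Big(1,\frac1{1+K_i}\Big),\qquad U'>0,\quad V_i'>0\ \text{ in }\R.
\end{equation}
The excited state advances if $c>0$. If $c\le0$, the buffers are said to eliminate the calcium wave. We set
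\[
F(s)=\int_0^sf(r)\,dr,\qquad A(K)=\int_0^1\frac{f(s)}{(K+s)^2}\,ds .
\]
Without buffers there is a unique front $U_0$ up to translation, and its speed $c_0$ has the sign of $F(1)$ \cite{FM}. In the rapid buffer approximation one lets $k_i\to\infty$. The system then becomes a scalar equation, whose speed has the sign of
\begin{equation}\label{rba}
F(1)+\sum_{i=1}^n d_iB_iK_iA(K_i)
\end{equation}
(see \cite{SDD,TS07}). This reduction is not available for slow buffers such as EGTA or parvalbumin. We are therefore led to the following question.

\smallskip
\textit{At finite binding rates, which buffers can eliminate a calcium wave, and which can speed it up?}
\smallskip

If $F(1)>0$, there is a unique $K_c>0$ such that $A(K)$ has the sign of $K-K_c$ (Lemma \ref{lemK}). Our first result shows that this number decides the first part of the question for all binding rates.

\begin{theorem}\label{T1}
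Assume that at least one buffer is mobile.
\begin{enumerate}
\item[(i)] If $F(1)\le0$, then every front has $c<0$.
\item[(ii)] If $F(1)>0$ and $K_i\geq K_c$ for every mobile buffer, then every front has $c>0$.
\item[(iii)] Let $F(1)>0$, $d_1>0$ and $K_1<K_c$, and suppose that
\begin{equation}\label{small}
\sum_{j\geq2,\ d_j>0}k_jK_jB_j<K_1^2\,|A(K_1)| .
\end{equation}
If $B_1$ is large enough, the other parameters being fixed, then every front has $c<0$.
\end{enumerate}
\end{theorem}

When only one buffer is mobile, we obtain the whole sign diagram. Let $F(1)>0$ and $K,\kappa>0$. We put $\tau(s)=Ks+s^2/2$ and $T=\tau(1)$, and we define $G_\kappa$ on $[0,T]$ by
\[
G_\kappa(\tau(s))=Ks+\frac{F(s)}{\kappa}.
\]
Let $\widehat G_\kappa$ be the least concave majorant of $G_\kappa$, and set
\begin{equation}\label{defH}
\widehat m_\kappa(s)=\widehat G_\kappa'(\tau(s)),\qquad H(\kappa)=\int_0^1\widehat m_\kappa(s)^2\,ds-\frac K{1+K}.
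\end{equation}
For $K<K_c$, the function $H$ has a unique zero $\kappa_*(K)\in(0,\infty)$ (Lemma \ref{lemH}).

\begin{theorem}\label{T2}
Let $F(1)>0$ and assume that the first buffer is the only mobile one. Write $K=K_1$, $\kappa=k_1B_1$ and $\delta=d_1B_1$. There is $\delta_*\in(0,\infty]$, depending only on $f$, $K$ and $\kappa$, such that every front satisfies
\[
\sign c=\sign(\delta_*-\delta).
\]
Moreover,
\[
\delta_*<\infty\quad\Longleftrightarrow\quad K<K_c\ \text{ and }\ \kappa>\kappa_*(K).
\]
For fixed $K<K_c$, we have $\delta_*\to\delta_\infty:=F(1)/(K|A(K)|)$ as $\kappa\to\infty$.
\end{theorem}

The limit $\delta_\infty$ is the threshold predicted by \eqref{rba}. On the other hand, a buffer with $\kappa\le\kappa_*$ cannot eliminate the wave however mobile it is, although \eqref{rba} is negative for large $\delta$. Figure \ref{fig} illustrates the theorem.

\begin{figure}[ht]
\centering
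\begin{tikzpicture}[x=1.6cm,y=1cm]
\fill[blue!10] (0,0) rectangle (5,3.6);
\fill[red!12] (1.5,3.6) .. controls (1.7,1.5) and (2.6,1.15) .. (5,1.05) -- (5,3.6) -- cycle;
\draw[very thick] (1.5,3.6) .. controls (1.7,1.5) and (2.6,1.15) .. (5,1.05);
\draw[dashed] (1.25,0) node[below]{$\kappa_*$} -- (1.25,3.6);
\draw[dashed] (0,0.95) node[left]{$\delta_\infty$} -- (5,0.95);
\draw[->,thick] (0,0) -- (5.2,0) node[right]{$\kappa$};
\draw[->,thick] (0,0) -- (0,3.85) node[above]{$\delta$};
\node at (0.62,2.3) {$c>0$};
\node at (3.2,0.45) {$c>0$};
\node at (3.5,2.6) {$c<0$};
\node at (4.3,1.4) {$\delta=\delta_*$};
\end{tikzpicture}
\caption{Schematic sign diagram for one mobile buffer with $K<K_c$. Standing fronts form a graph over $(\kappa_*,\infty)$. We do not claim that this graph is monotone.}\label{fig}
\end{figure}

Our last result answers the second part of the question.

\begin{theorem}\label{T3}
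Let $F(1)>0$ and $d\geq2$. If $d_i\le d$ for all $i$, then every front satisfies
\begin{equation}\label{speed}
c<\frac{d}{2\sqrt{d-1}}\;c_0 .
\end{equation}
The right-hand side is the supremum of the speeds of the systems with $n=1$ and $d_1=d$. In particular, buffers with $d_i\le2$ always slow the wave down, and for every $d>2$ some buffer of diffusivity $d$ speeds it up.
\end{theorem}

\section{Related works and our contribution}
The rapid buffer approximation was developed by Wagner and Keizer \cite{WK}. Sneyd, Dale and Duffy \cite{SDD} applied it to bistable fronts and found that a fast mobile buffer can eliminate the wave. Slepchenko, Schaff and Choi \cite{SSC} studied buffered fronts with fast kinetics numerically.

For finite rates, Tsai and Sneyd \cite{TS05} proved that immobile buffers never eliminate the wave. Ka\'zmierczak and Volpert \cite{KV} obtained such waves as limits of waves with small buffer diffusivities. With mobile buffers, the front is known to exist and to be unique and stable \cite{TS07,Ts07,VVV}, but this theory does not give the sign of its speed.

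Later works on the effect of mobile buffers returned to the rapid regime. Tsai and Sneyd \cite{TS11} derived a propagation criterion for the buffered FitzHugh--Nagumo system. Tsai \cite{Ts13} asked whether buffers always slow a wave down. He divided fast buffers into weak and strong ones by means of a critical dissociation constant. For large diffusivity, he showed that weak buffers accelerate the wave, with a speed of order $\sqrt{d_1}$, whereas a large amount of a strong buffer can eliminate it. Buffers with two binding sites were considered in \cite{KST}. To our knowledge, no necessary and sufficient condition for elimination by mobile buffers, and no optimal bound on the speed, was known at finite rates.

Theorem \ref{T1} shows that the distinction between weak and strong buffers is exact for all rates and for mixtures of buffers. Theorem \ref{T2} replaces \eqref{rba} by a threshold valid at every rate, and exhibits the critical value $\kappa_*$, which is invisible in the rapid limit. Theorem \ref{T3} gives the exact diffusivity above which acceleration is possible, together with the best constant.

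Several of our tools come from the study of Lotka--Volterra competition. In Proposition \ref{propid} we test one equation against the derivative of another unknown and recover a weighted square. Kenne \cite[Theorem 4.1]{Ke1} used this device for standing competition fronts; see also \cite{MXZ} and the identities with cubic and quadratic terms in \cite{Ke2}. The moment identity \eqref{moment} is of the type used by Guo and Lin \cite{GL}. The idea of comparing two phase curves at a crossing point selected by two cumulative moments is due to Ma, Xiao and Zhou \cite{MXZ}. Our version, Proposition \ref{propcomp}, allows nonzero speeds and needs neither analyticity nor asymptotic expansions. The exponentially weighted energy behind Theorem \ref{T3} is classical for gradient equations \cite{FM,LMN}. The new point there is that mass-action binding contributes terms of one sign.

Section \ref{secid} contains the basic properties of fronts and the weighted identity. In Section \ref{secphase} we derive necessary conditions for a front to advance or to recede. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{secsign}, and Theorem \ref{T3} in Section \ref{secspeed}.

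\section{A weighted identity for the wave speed}\label{secid}
We begin with the known existence result. The system \eqref{model} is cooperative between its two stable states, and its only other constant state has $u=a$. At each of the three states the Jacobian matrix is irreducible. Multiplying it on the left by $(1,B_1,\dots,B_n)$ shows that its principal eigenvalue has the sign of $f'(u)$. Hence the theory of monotone bistable systems applies \cite[Chapters 3 and 5]{VVV}; see also \cite{TS07}. The second assertion below is one half of the minimax formula for the speed.

\begin{theorem}\label{exist}
Assume that $d_i>0$ for all $i$. Then \eqref{tw}--\eqref{bc} has a solution for exactly one $c$, and this solution is unique up to translation. If some $C^2$ functions satisfy \eqref{bc} and make all the left-hand sides of \eqref{tw} nonnegative when $c$ is replaced by $\underline c$, then $c\geq\underline c$.
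\end{theorem}

Our results are statements about every front, and we need no existence theorem in the presence of immobile buffers.

\subsubsection*{Notations}
We write $\M=\{i:d_i>0\}$ and $N=\max_{[0,1]}|f|$. Along a front, $R_i$ stands for $R_i(U,V_i)$. Note that $R_i=cV_i'$ for $i\notin\M$. The function $W=U+\sum_id_iB_iV_i$ is increasing, and \eqref{tw} gives
\begin{equation}\label{eqW}
W''+f(U)=c\Big(U'+\sum_iB_iV_i'\Big).
\end{equation}

\begin{lemma}\label{lembasic}
For every front, $U'$ and $V_i'$, $i\in\M$, tend to $0$ at $\pm\infty$. Moreover, there is $L>0$, depending on the front, such that
\begin{equation}\label{harnack}
|U''|\le LU'\qquad\text{and}\qquad \frac12U'(\xi)^2\le L\int_{-\infty}^\xi (U')^2\quad\text{in }\R .
\end{equation}
The same is true for $U_0$.
\end{lemma}

\begin{proof}
Let $v$ be $U$ or $V_i$ with $i\in\M$. Then $v$ has finite limits, and $v''-\gamma v'\to0$ at $\pm\infty$ for some constant $\gamma$. By integration, the oscillation of $v'$ on $[\xi,\xi+1]$ tends to $0$ as $|\xi|\to\infty$. So does its mean value, and hence $v'\to0$.

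Differentiating the first equation of \eqref{tw}, we get
\[
U'''=cU''-f'(U)U'+\sum_ik_iB_i\big[(1-V_i)U'-(K_i+U)V_i'\big]\le cU''+CU' .
\]
Thus $\rho=U''/U'$ satisfies $\rho'\le-\rho^2+c\rho+C$, and there is $L$ such that $\rho'\le-\rho^2/2$ wherever $|\rho|\geq L$. A value $\rho<-L$ would force blow-up to the right, and a value $\rho>L$ would force blow-up to the left. Therefore $|\rho|\le L$. The second inequality follows by integrating $U'U''\le L(U')^2$.
\end{proof}

\begin{lemma}\label{lemK}
If $F(1)>0$, there is a unique $K_c>0$ such that $\sign A(K)=\sign(K-K_c)$.
\end{lemma}

\begin{proof}
We have
\[
\frac{d}{dK}\big[(K+a)^2A(K)\big]=2(K+a)\int_0^1\frac{(s-a)f(s)}{(K+s)^3}\,ds>0 .
\]
The function in brackets tends to $F(1)$ as $K\to\infty$. It tends to $-\infty$ as $K\to0$, because $f'(0)<0$.
\end{proof}

For $\theta\geq0$ we introduce, along a front,
\[
\ell_i=1+(\theta K_i-1)V_i,\qquad \omega_i=k_i(1+\theta U)\ell_i,\qquad E_i=\frac U{1+\theta U}-\frac{K_iV_i}{\ell_i}.
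\]
Then $\ell_i\geq1-V_i\geq K_i/(1+K_i)$, and a direct computation gives
\begin{equation}\label{split}
R_i=\omega_iE_i,\qquad \frac{U'}{(1+\theta U)^2}=\frac{K_iV_i'}{\ell_i^2}+E_i' .
\end{equation}
The main result of this section is the following identity.

\begin{proposition}\label{propid}
For every front and every $\theta\geq0$, there is $J_\theta\in(0,\infty)$ such that
\begin{equation}\label{id}
\begin{split}
cJ_\theta={}&\int_0^1\frac{f(s)}{(1+\theta s)^2}\,ds+\theta\int_\R\frac{(U')^3}{(1+\theta U)^3}\,d\xi\\
&+\sum_{i\in\M}B_i\int_\R\Big[d_iK_i(\theta K_i-1)\frac{(V_i')^3}{\ell_i^3}+\frac12\omega_i'E_i^2\Big]d\xi .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $i\in\M$. By \eqref{split} and the equation $R_i=cV_i'-d_iV_i''$,
\begin{equation}\label{point}
\begin{split}
\frac{R_iU'}{(1+\theta U)^2}&=(cV_i'-d_iV_i'')\frac{K_iV_i'}{\ell_i^2}+\omega_iE_iE_i'\\
&=c\,\frac{K_i(V_i')^2}{\ell_i^2}-d_iK_i(\theta K_i-1)\frac{(V_i')^3}{\ell_i^3}-\frac12\omega_i'E_i^2-S_i',
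\end{split}
\end{equation}
where
\begin{equation}\label{defS}
S_i=\frac{d_iK_i(V_i')^2}{2\ell_i^2}-\frac12\omega_iE_i^2 .
\end{equation}
Since $R_i$ and $V_i'$ vanish at $\pm\infty$, so does $S_i$. We multiply the first equation of \eqref{tw} by $U'/(1+\theta U)^2$ and integrate over $\R$. An integration by parts gives
\[
\int_\R\frac{U''U'}{(1+\theta U)^2}\,d\xi=\theta\int_\R\frac{(U')^3}{(1+\theta U)^3}\,d\xi .
\]
Using \eqref{point} for $i\in\M$ and $R_i=cV_i'$ for $i\notin\M$, we obtain \eqref{id} with
\[
J_\theta=\int_\R\Big[\frac{(U')^2}{(1+\theta U)^2}+\sum_{i\in\M}\frac{B_iK_i(V_i')^2}{\ell_i^2}+\sum_{i\notin\M}\frac{B_iU'V_i'}{(1+\theta U)^2}\Big]d\xi .
\]
All the integrals converge, because $U'$ and all the $V_i'$ are integrable, while $U'$ and $V_i'$, $i\in\M$, are bounded.
\end{proof}

\section{Necessary conditions for a front to advance or to recede}\label{secphase}
Throughout this section $F(1)>0$ and the first buffer is mobile. We write $K=K_1$, $\kappa=k_1B_1$ and $\delta=d_1B_1$. We use $s=U(\xi)$ as the independent variable and set
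\[
m(s)=1-V_1(\xi),\qquad p(s)=\frac12U'(\xi)^2,\qquad q(s)=\frac\delta2V_1'(\xi)^2 .
\]
The \emph{phase curve} $m$ is continuous on $[0,1]$, with $m(0)=1$ and $m(1)=K/(1+K)$. On $(0,1)$ it is $C^1$, and
\begin{equation}\label{pq}
m'<0,\qquad p>0,\qquad q=\delta\,(m')^2p .
\end{equation}
Since $B_1R_1=\kappa[(K+s)m-K]$, it is natural to introduce
\begin{align}
P(s)&=\kappa\int_0^s\big[(K+r)m(r)-K\big]dr-F(s)=\kappa\Big[\int_0^s(K+r)m(r)\,dr-G_\kappa(\tau(s))\Big],\label{defP}\\
Q(s)&=-\kappa\int_s^1\big[(K+r)m(r)-K\big]m'(r)\,dr .\notag
\end{align}
An integration by parts gives
\begin{equation}\label{formQ}
Q(s)=\frac\kappa2\Big[\int_s^1m^2\,dr+(K+s)m(s)^2-2Km(s)+\frac{K^2}{1+K}\Big].
\end{equation}

\begin{lemma}\label{lemPQ}
For every front and $s=U(\xi)$, we have
\begin{align}
P(s)&=p(s)-c\int_{-\infty}^\xi(U')^2-\sum_{j\geq2}B_j\int_{-\infty}^\xi R_jU',\label{Pp}\\
Q(s)&=q(s)+cB_1\int_\xi^\infty(V_1')^2,\label{Qq}
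\end{align}
and
\begin{equation}\label{moment}
\sign\Big(\int_0^1m^2\,ds-\frac K{1+K}\Big)=\sign c .
\end{equation}
If $\M=\{1\}$, then $\sign P(1)=-\sign c$ and, with $L$ as in \eqref{harnack},
\begin{equation}\label{Psign}
P\le(1-c/L)\,p\quad\text{if }c\geq0,\qquad P\geq(1-c/L)\,p\quad\text{if }c\le0 .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{Pp}, multiply the first equation of \eqref{tw} by $U'$ and integrate over $(-\infty,\xi)$. For \eqref{Qq}, multiply the equation of $V_1$ by $B_1V_1'$ and integrate over $(\xi,\infty)$. Letting $\xi\to-\infty$ in \eqref{Qq} and using \eqref{formQ}, we get \eqref{moment}. If $\M=\{1\}$, then $R_jU'=cV_j'U'$ has the sign of $c$ for $j\geq2$. The remaining assertions then follow from \eqref{Pp} and \eqref{harnack}.
\end{proof}

The next result orders the advancing and the receding fronts according to $\delta$.

\begin{proposition}\label{propcomp}
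Consider two systems with the same $f$, $K$ and $\kappa$, each with $\M=\{1\}$. Suppose that they have fronts with speeds $c_-\le0\le c_+$. Let $\delta_\pm$ and $L_\pm$ be the corresponding values of $\delta$ and $L$. Then
\begin{equation}\label{comp}
\delta_+\,(1-c_-/L_-)\le\delta_-\,(1-c_+/L_+).
\end{equation}
\end{proposition}

\begin{proof}
We label all the quantities attached to the two fronts by $\pm$, and we set
\[
X(s)=\int_0^s(K+r)(m_--m_+)\,dr=\frac{P_-(s)-P_+(s)}\kappa,\qquad Y(s)=\int_0^s(m_-^2-m_+^2)\,dr .
\]
Lemma \ref{lemPQ} gives $X(1)\geq0\geq Y(1)$. By Lemma \ref{lemA}(ii), $Y$ attains its minimum over $[0,1]$ at some $s_0\in(0,1)$ with $X(s_0)\le0$. From $Y'(s_0)=0$ and $Y''(s_0)\geq0$ we obtain
\begin{equation}\label{slopes}
m_-(s_0)=m_+(s_0),\qquad m_+'(s_0)\le m_-'(s_0)<0 .
\end{equation}
Hence \eqref{formQ} yields $Q_-(s_0)-Q_+(s_0)=\frac\kappa2[Y(1)-Y(s_0)]\geq0$. By \eqref{Qq}, we have $q_+\le Q_+\le Q_-\le q_-$ at $s_0$. Together with \eqref{pq} and \eqref{slopes}, this gives
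\[
\delta_+p_+(s_0)\le\delta_-p_-(s_0).
\]
On the other hand, $X(s_0)\le0$ and \eqref{Psign} imply
\[
0<(1-c_-/L_-)\,p_-(s_0)\le P_-(s_0)\le P_+(s_0)\le(1-c_+/L_+)\,p_+(s_0).
\]
Multiplying the last two displays, we obtain \eqref{comp}.
\end{proof}

We now turn to the function $H$ defined in \eqref{defH}. We have
\[
G_\kappa'(\tau(s))=g_\kappa(s):=\frac{K+f(s)/\kappa}{K+s}.
\]
Recall that the least concave majorant of a $C^1$ function on a compact interval is $C^1$. It agrees with the function at the endpoints, and it is affine on every interval on which the two differ. In particular, $\widehat m_\kappa$ is continuous and nonincreasing, and $\widehat m_\kappa\le\max g_\kappa$. Since $F(s)\le F(1)$,
\[
G_\kappa(T)-G_\kappa(\tau(s))\geq K(1-s)\geq\frac K{1+K}\,(T-\tau(s)).
\]
The same inequality then holds for $\widehat G_\kappa$, so that $\widehat m_\kappa\geq K/(1+K)$. Finally, there are $\kappa_0,\eta_0>0$, depending only on $f$ and $K$, such that
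\begin{equation}\label{large}
g_\kappa'\le-\eta_0\ \text{ on }[0,1],\quad\text{and hence}\quad\widehat m_\kappa=g_\kappa,\qquad\text{for all }\kappa\geq\kappa_0 .
\end{equation}

\begin{lemma}\label{lemH}
\begin{enumerate}
\item[(i)] Let $h$ be continuous, positive and nonincreasing on $[0,1]$, and assume that $\int_0^s(K+r)h\,dr\geq G_\kappa(\tau(s))$ for all $s$. Then $\int_0^1h^2\,ds-\frac K{1+K}\geq H(\kappa)$, with equality only if $h=\widehat m_\kappa$.
\item[(ii)] The map $\kappa\mapsto\kappa H(\kappa)$ is continuous and strictly decreasing. It is positive for small $\kappa$, and it tends to $2KA(K)$ as $\kappa\to\infty$.
\end{enumerate}
Consequently, $H>0$ if $K\geq K_c$. If $K<K_c$, there is $\kappa_*\in(0,\infty)$ such that $\sign H(\kappa)=\sign(\kappa_*-\kappa)$.
\end{lemma}

\begin{proof}
(i) As a function of $\tau(s)$, the integral $\int_0^s(K+r)h\,dr$ is a concave majorant of $G_\kappa$. It therefore lies above $\widehat G_\kappa(\tau(s))=\int_0^s(K+r)\widehat m_\kappa\,dr$. We conclude by Lemma \ref{lemA}(i) with $h_1=\widehat m_\kappa$ and $h_2=h$.

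(ii) We have $|\widehat G_\kappa-\widehat G_{\kappa'}|\le N|1/\kappa-1/\kappa'|$. Applying Lemma \ref{lemA}(i) to $\widehat m_\kappa$ and $\widehat m_{\kappa'}$ in both orders shows that $H$ is continuous.

Let $m^0(s)=K/(K+s)$, so that $\int_0^1(m^0)^2=K/(1+K)$. For $\kappa<\kappa'$ and $t=\kappa/\kappa'$, the function $h=t\widehat m_\kappa+(1-t)m^0$ satisfies
\[
\int_0^s(K+r)h\,dr\geq t\Big(Ks+\frac{F(s)}\kappa\Big)+(1-t)Ks=G_{\kappa'}(\tau(s)).
\]
Moreover $\widehat m_\kappa\ne m^0$, because $\widehat G_\kappa(T)=K+F(1)/\kappa>K$. Part (i) and the strict convexity of the square give $H(\kappa')<tH(\kappa)$, that is, $\kappa'H(\kappa')<\kappa H(\kappa)$.

As $\kappa\to0$, we have $(1+K)\int_0^1\widehat m_\kappa\geq\widehat G_\kappa(T)\to\infty$, and so $H(\kappa)\to\infty$. For $\kappa\geq\kappa_0$, \eqref{large} gives
\begin{equation}\label{Hexp}
\kappa H(\kappa)=2KA(K)+\frac1\kappa\int_0^1\frac{f(s)^2}{(K+s)^2}\,ds .
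\end{equation}
The last assertion follows from Lemma \ref{lemK}.
\end{proof}

\begin{proposition}\label{proprec}
If $\M=\{1\}$ and there is a front with $c\le0$, then $H(\kappa)<0$ and $\delta\geq F(1)/N$.
\end{proposition}

\begin{proof}
By \eqref{Psign}, $P>0$ on $(0,1)$. In view of \eqref{defP}, Lemma \ref{lemH}(i) applies to $h=m$, and \eqref{moment} gives $H(\kappa)\le0$. If equality holds, then $m=\widehat m_\kappa$, and $P>0$ means that $\widehat G_\kappa>G_\kappa$ on $(0,T)$. Then $\widehat G_\kappa$ is affine and $m$ is constant, which is false. Hence $H(\kappa)<0$.

Multiplying \eqref{eqW} by $W'$ and integrating, we find $F(1)+\delta\int_\R f(U)V_1'\,d\xi\le0$. Therefore $F(1)\le\delta N$.
\end{proof}

In the opposite direction, we allow further mobile buffers.

\begin{proposition}\label{propadv}
Set $\Delta=\sum_id_iB_i$ and $\sigma=\sum_{j\in\M\setminus\{1\}}k_jK_jB_j$. If there is a front with $c\geq0$, then for every $\eta>0$,
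\begin{equation}\label{adv1}
0\le\kappa H(\kappa)+\frac{1+\widehat m_\kappa(0)}K\Big[\sigma+\frac{N(1+\Delta)}{(1+\delta K\eta)^2}+\frac{\kappa\eta T^2}2\Big].
\end{equation}
If in addition $\kappa\geq\kappa_0$, then
\begin{equation}\label{adv2}
0\le\kappa H(\kappa)+\frac2K\Big[\sigma+\frac{N(1+\Delta)}{(1+\delta\eta_0)^2}\Big].
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eqW}, $W''\geq-N$. Multiplying by $W'$ and integrating over $(\xi,\infty)$, we obtain $\frac12(W')^2\le N(1+\Delta)$. Since $W'\geq(1+\delta|m'|)U'$, it follows that
\begin{equation}\label{pbound}
p(s)\le\frac{N(1+\Delta)}{(1+\delta|m'(s)|)^2},\qquad 0<s<1 .
\end{equation}
Let $X(s)=\int_0^s(K+r)(m-\widehat m_\kappa)\,dr$. By \eqref{defP} and $\widehat G_\kappa\geq G_\kappa$, we have $\kappa X\le P$. Now $R_j\geq-k_jK_j$ for $j\in\M$, and $R_j\geq0$ for $j\notin\M$. Thus \eqref{Pp} gives
\begin{equation}\label{Xbound}
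\kappa X\le p+\sigma\ \text{ on }(0,1),\qquad X(0)=0,\qquad\kappa X(1)\le\sigma .
\end{equation}
Moreover, by \eqref{moment} and Lemma \ref{lemA}(i),
\begin{equation}\label{HX}
0\le\int_0^1m^2\,ds-\frac K{1+K}\le H(\kappa)+\frac{1+\widehat m_\kappa(0)}K\,\max_{[0,1]}X .
\end{equation}

It remains to bound $\max X$. Let $s_0$ be a maximum point of $X+\eta\tau^2/2$ on $[0,1]$, so that $\max X\le X(s_0)+\eta T^2/2$. If $s_0\in\{0,1\}$, then $\kappa X(s_0)\le\sigma$. Otherwise the derivative
\[
(K+s)\big(m-\widehat m_\kappa+\eta\tau\big)
\]
vanishes at $s_0$. If we had $m'(s_0)>-\eta(K+s_0)$, this derivative would be positive immediately to the right of $s_0$, because $-\widehat m_\kappa$ is nondecreasing. Hence $|m'(s_0)|\geq K\eta$. In both cases, \eqref{pbound}--\eqref{HX} give \eqref{adv1}.

If $\kappa\geq\kappa_0$, we let $s_0$ be a maximum point of $X$ itself. If it is interior, then $m'(s_0)\le g_\kappa'(s_0)\le-\eta_0$ by \eqref{large}. Since $\widehat m_\kappa(0)=g_\kappa(0)=1$, the same inequalities give \eqref{adv2}.
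\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{secsign}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) We take $\theta=0$ in \eqref{id}. Then $\omega_i'=-k_iV_i'$, and
\[
cJ_0=F(1)-\sum_{i\in\M}B_i\int_\R\Big[\frac{d_iK_i(V_i')^3}{(1-V_i)^3}+\frac{k_i}2V_i'E_i^2\Big]d\xi<F(1)\le0 .
\]

(ii) We take $\theta=1/K_c$. The first term on the right of \eqref{id} is $K_c^2A(K_c)=0$, and the second is positive. For $i\in\M$ we have $\theta K_i\geq1$, so that $\ell_i$ and $\omega_i$ are nondecreasing. The sum in \eqref{id} is therefore nonnegative, and $c>0$.

(iii) Suppose that there are fronts with $c\geq0$ for arbitrarily large $B_1$. As $B_1\to\infty$, both $\kappa$ and $\delta$ tend to infinity, while $\Delta-\delta$ and $\sigma$ stay fixed. Passing to the limit in \eqref{adv2} with the help of Lemma \ref{lemH}, we obtain $0\le2KA(K)+2\sigma/K$. Since $A(K)<0$, this contradicts \eqref{small}.
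\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $f$, $K$ and $\kappa$. Let $Z$ be the set of all $\delta>0$ for which some system with $\M=\{1\}$ and data $(K,\kappa,\delta)$ has a front with $c\le0$. We define $\delta_*=\inf Z$, with $\inf\emptyset=\infty$. Proposition \ref{proprec} gives $\delta_*>0$. For every $\delta>0$, Theorem \ref{exist} provides a front with these data, by taking $n=1$, $B_1=1$, $k_1=\kappa$ and $d_1=\delta$. We call it the reference front at $\delta$.

If $Z=\emptyset$, every front has $c>0$. Assume now that $Z\ne\emptyset$, and consider a front with data $(K,\kappa,\delta)$.
\begin{itemize}
\item If $c\geq0$, then \eqref{comp} gives $\delta\le(1-c/L)\delta_-$ for every $\delta_-\in Z$. Hence $\delta\le(1-c/L)\delta_*$.
\item If $c\le0$, we compare it with the reference front at any $\delta_+<\delta_*$, whose speed is positive. Then \eqref{comp} gives $\delta_+(1-c/L)\le\delta$. Hence $\delta\geq(1-c/L)\delta_*$.
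\end{itemize}
These two inequalities prove that $\sign c=\sign(\delta_*-\delta)$.

If $Z\ne\emptyset$, then $H(\kappa)<0$ by Proposition \ref{proprec}. Conversely, let $H(\kappa)<0$. With $\sigma=0$ and $\Delta=\delta$, the inequality \eqref{adv1} fails if we choose first $\eta$ small and then $\delta$ large. The reference front at such a $\delta$ has $c<0$, and so $Z\neq\emptyset$. By Lemma \ref{lemH}, $\delta_*$ is finite exactly when $K<K_c$ and $\kappa>\kappa_*(K)$.

Finally, let $K<K_c$ and $\kappa\to\infty$. The reference front at $\delta_*$ has $c=0$, and \eqref{adv2} shows that $\delta_*$ stays bounded. By \eqref{Pp} and \eqref{pbound},
\[
\int_0^s(K+r)m(r)\,dr=Ks+\frac{p(s)+F(s)}\kappa\longrightarrow Ks .
\]
The left-hand side is a concave function of $\tau(s)$, and its derivative with respect to $\tau$ is $m$. Hence $m(s)\to K/(K+s)$ for every $s\in(0,1)$. Multiplying \eqref{eqW} by $W'$ and integrating, we get
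\[
0=F(1)-\delta_*\int_0^1fm'\,ds=F(1)+\delta_*\int_0^1f'm\,ds .
\]
By dominated convergence, the last integral tends to $\int_0^1f'(s)\frac K{K+s}\,ds=KA(K)<0$. Therefore $\delta_*\to\delta_\infty$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{secspeed}
In this section $F(1)>0$, $d\geq2$ and $d_i\le d$ for all $i$. We first estimate the decay ahead of the front, and then construct nearly optimal examples.

\begin{lemma}\label{lemdecay}
If a front has $c>0$, there is $\mu>c/d$ such that $U$ and $V_i$, $i\in\M$, are $O(e^{\mu\xi})$ as $\xi\to-\infty$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ with $\varepsilon\sum_ik_iB_i\le|f'(0)|/4$, and set $z=U+(1+\varepsilon)\sum_id_iB_iV_i$. By \eqref{tw},
\[
z''=c\Big(U'+(1+\varepsilon)\sum_iB_iV_i'\Big)-f(U)-\varepsilon\sum_iB_iR_i .
\]
The first term is at least $(c/d)z'$. We have $R_i\le k_iU-k_iK_iV_i$, and $-f(U)\geq|f'(0)|U/2$ on some half-line $(-\infty,\xi_0]$. Hence there is $\alpha>0$ such that $z''\geq(c/d)z'+\alpha z$ on this half-line.

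Let $\mu>c/d$ and $-\mu_1<0$ be the roots of $r^2=(c/d)r+\alpha$. The function $e^{\mu_1\xi}(z'-\mu z)$ is nondecreasing on $(-\infty,\xi_0]$ and tends to $0$ at $-\infty$. Thus $z'\geq\mu z$ there, and $z=O(e^{\mu\xi})$.
\end{proof}

\begin{proposition}\label{propsharp}
Let $n=1$, $d_1=d$ and $B_1=\nu K_1$, where $\nu>0$ and $k_1>0$ are fixed. Then
\[
\liminf_{K_1\to\infty}c\geq c_\nu:=\frac{\sqrt{1+d\nu}}{1+\nu}\,c_0 .
\]
\end{proposition}

\begin{proof}
We drop the index $1$ and fix $\underline c<c_\nu$. The function $\underline U(\xi)=U_0(\xi/\sqrt{1+d\nu})$ solves
\begin{equation}\label{sub}
(1+d\nu)\underline U''-(1+\nu)c_\nu\underline U'+f(\underline U)=0 .
\end{equation}
By Lemma \ref{lembasic} and two differentiations of \eqref{sub}, we have $|\underline U^{(j)}|\le C\underline U'$ for $j=2,3,4$. We set
\[
\varphi=\underline U''-\underline c\,\underline U'+f(\underline U),\qquad \underline V=\frac{\underline U-\varphi/(kB)}{K+\underline U}.
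\]
Then $BR(\underline U,\underline V)=\varphi$, so that the first equation of \eqref{tw} holds with speed $\underline c$. By \eqref{sub}, $\varphi$ is a linear combination of $\underline U'$ and $\underline U''$ whose coefficients do not depend on $K$. Moreover,
\[
B\underline V=\nu\underline U-\frac{\nu\underline U^2+\varphi/k}{K+\underline U},
\]
and for $K\geq1$ the first two derivatives of the last fraction are bounded by $C\underline U'/K$. Hence $(\underline U,\underline V)$ satisfies \eqref{bc} for large $K$. Using \eqref{sub} again, we find
\[
B\big(d\underline V''-\underline c\,\underline V'+R(\underline U,\underline V)\big)\geq\Big[(1+\nu)(c_\nu-\underline c)-\frac CK\Big]\underline U'>0
\]
for large $K$. Theorem \ref{exist} then gives $c\geq\underline c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that a front violates \eqref{speed}. We set $\lambda=2c/d$ and $D=d-1$. Then
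\begin{equation}\label{lambda}
\lambda\sqrt D\geq c_0>0,\qquad c-\frac\lambda2=\frac{\lambda D}2,\qquad c-\frac{\lambda d_i}2\geq0 .
\end{equation}
For $i\in\M$, let $S_i$ be given by \eqref{defS} with $\theta=0$. By \eqref{point},
\[
R_iU'+S_i'-\lambda S_i=\Big(c-\frac{\lambda d_i}2\Big)\frac{K_i(V_i')^2}{\ell_i^2}+\frac{d_iK_i(V_i')^3}{\ell_i^3}+\frac12(k_iV_i'+\lambda\omega_i)E_i^2>0 .
\]
For $i\notin\M$ we put $S_i=0$. The left-hand side is then $cV_i'U'$, which is positive as well. The first equation of \eqref{tw} now shows that
\[
\mathcal E=\frac12(U')^2+F(U)+\sum_iB_iS_i
\]
satisfies
\begin{equation}\label{energy}
\mathcal E'-\lambda\mathcal E>\Big(c-\frac\lambda2\Big)(U')^2-\lambda F(U)=\lambda\Big[\frac D2(U')^2-F(U)\Big].
\end{equation}

Define $\psi$ on $(0,1)$ by $\psi(U_0)=U_0'$, and let $\Gamma(s)=\int_0^s\psi$. The equation $U_0''-c_0U_0'+f(U_0)=0$ gives $F=c_0\Gamma-\psi^2/2$. Also $U_0'\le LU_0$ by \eqref{harnack}, so that $0\le\Gamma(s)\le Ls^2/2$. Using \eqref{lambda}, we obtain
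\begin{align*}
\frac D2(U')^2-F(U)&=\frac12\big(\sqrt D\,U'-\psi(U)\big)^2+\sqrt D\,[\Gamma(U)]'-c_0\Gamma(U)\\
&\geq\sqrt D\,\big([\Gamma(U)]'-\lambda\Gamma(U)\big).
\end{align*}
Together with \eqref{energy}, this shows that
\[
\Lambda(\xi)=e^{-\lambda\xi}\big(\mathcal E-\lambda\sqrt D\,\Gamma(U)\big)
\]
is strictly increasing. It tends to $0$ at $+\infty$, and so $\lim_{\xi\to-\infty}\Lambda<0$. On the other hand, the terms of $\mathcal E$ that contain derivatives are nonnegative. By Lemma \ref{lemdecay},
\[
\Lambda(\xi)\geq-Ce^{-\lambda\xi}\Big(U^2+\sum_{i\in\M}V_i^2\Big)\geq-Ce^{(2\mu-\lambda)\xi}\longrightarrow0\qquad\text{as }\xi\to-\infty,
\]
because $2\mu>\lambda$. This contradiction proves \eqref{speed}.

If $d>2$, the choice $\nu=(d-2)/d$ in Proposition \ref{propsharp} gives $c_\nu=c_0d/(2\sqrt{d-1})>c_0$. If $d=2$, then $c_\nu\to c_0$ as $\nu\to0$. In both cases the constant in \eqref{speed} is the supremum.
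\end{proof}

\begin{remark}
For $f(u)=u(u-a)(1-u)$ with $0<a<1/2$, the number $K_c$ is the unique positive root of
\[
\big(3K^2+2(1+a)K+a\big)\log(1+1/K)=3K+2a+\tfrac12 .
\]
For general $f$ and $K<K_c$, let
\[
\bar\kappa=\frac1{2K|A(K)|}\int_0^1\frac{f(s)^2}{(K+s)^2}\,ds .
\]
If $g_{\bar\kappa}$ is nonincreasing, then \eqref{Hexp} holds at $\bar\kappa$, and so $\kappa_*=\bar\kappa$.
\end{remark}

\begin{remark}
Our theorems concern the upstroke of the wave and do not include the recovery phase modelled in \cite{TS11,Ts13}. Two questions on \eqref{model} itself are left open. For a single mobile buffer with $K<K_c$ and fixed $k_1$ and $d_1$, we have shown that the front advances for small $B_1$ and recedes for large $B_1$. We have not shown that the sign changes only once in between, which amounts to the strict monotonicity of $\delta_*/\kappa$ in $\kappa$. With several mobile buffers, Theorem \ref{T1} decides whether elimination is possible, but it does not describe the set of concentrations at which it occurs.
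\end{remark}

\appendix
\section{A lemma on two cumulative moments}
The following elementary fact was used in Section \ref{secphase}. Part (ii) is a continuous counterpart of the summation argument in \cite[Section 4]{MXZ}.

\begin{lemma}\label{lemA}
Let $K>0$, and let $h_1,h_2$ be continuous, positive and nonincreasing on $[0,1]$. Set
\[
X(s)=\int_0^s(K+r)(h_1-h_2)\,dr,\qquad Y(s)=\int_0^s(h_1^2-h_2^2)\,dr .
\]
\begin{enumerate}
\item[(i)] We have $Y(1)\le\dfrac{h_1(0)+h_2(0)}K\,\max_{[0,1]}X$, with equality only if $h_1=h_2$.
\item[(ii)] If $X(1)\geq0\geq Y(1)$, then $Y$ attains its minimum over $[0,1]$ at some $s_0\in(0,1)$ with $X(s_0)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $w=(h_1+h_2)/(K+s)$ is continuous, positive and strictly decreasing, and $Y'=wX'$. Integrating by parts in the Stieltjes sense, we obtain
\[
Y(1)=w(1)X(1)+\int_0^1X\,d(-w),\qquad X(s)=\frac{Y(s)}{w(s)}-\int_0^sY\,d\Big(\frac1w\Big).
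\]
The first formula gives $Y(1)\le w(0)\max X$. Equality forces $X$ to be constant, and hence $h_1=h_2$. This proves (i).

For (ii), let $\gamma=\min_{[0,1]}Y\le0$. If $Y(s_0)=\gamma$, the second formula gives
\begin{equation}\label{last}
X(s_0)\le\frac\gamma{w(s_0)}-\gamma\Big(\frac1{w(s_0)}-\frac1{w(0)}\Big)=\frac\gamma{w(0)}\le0 .
\end{equation}
Suppose that $Y>\gamma$ on $(0,1)$. Since $Y(1)\le0=Y(0)$, we then have $Y(1)=\gamma$, and the first inequality in \eqref{last} is strict for $s_0=1$. This contradicts $X(1)\geq0$. The minimum is therefore attained in $(0,1)$.
\end{proof}

\end{document}
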